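\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}\newcommand{\bw}{\mathbf w}
\newcommand{\tw}{\widetilde w}
\title[Size of wavelet packets for general filters]{Size and Schauder-basis properties\\of wavelet packets for general filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Nielsen recently proved the conjecture of Nielsen and Zhou that
Daubechies wavelet packets are not a Schauder basis of $L^p(\R)$ for
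$p\ne2$ and are unbounded in $p$-mean for $p>2$. We prove both
statements for every compactly supported orthonormal scaling function,
real or complex, except the Haar function. We also estimate each
individual packet. For the Daubechies filters and any $p\ne2$, both
$|\log\norm{w_j}_p|$ and $\log(\norm{w_j}_p\norm{w_j}_{p'})$ are
comparable, up to additive constants, to the binary digit sum of $j$.
Finally, we treat infinite filters. Among real scaling functions that
are $O((1+|x|)^{-1-\delta})$ for some $\delta>0$, only the Haar function
escapes exponential growth in $p$-mean, and this is false for
$\delta=0$. The basis property fails for every continuous scaling
function in this class.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Wavelet packets}
By a \emph{scaling function} we mean a function
$\phi\in L^1(\R)\cap L^2(\R)$ with $\int\phi=1$ that has orthonormal
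integer translates and satisfies an equation
$\phi(x)=\sum_ka_k\phi(2x-k)$. We consider two classes.
\begin{itemize}
\item[(F)] $\phi$ has compact support, so that the filter $a$ is finite.
It may be complex valued or unbounded.
\item[(D)] $\phi$ is real valued and $|\phi(x)|\le C(1+|x|)^{-1-\delta}$
for some $\delta\in(0,1)$.
\end{itemize}
Class (F) contains the Daubechies, least-asymmetric and Coiflet scaling
functions. Class (D) also contains those of Meyer and of
Battle--Lemari\'e \cite{D92}. We call $\phi$ a \emph{Haar function} if
$\phi=\mathbf 1_{[k,k+1)}$ a.e.\ for some $k\in\Z$.

With $b_k=(-1)^k\overline{a_{1-k}}$, the wavelet packets are
\begin{equation}\label{eq:recursion}
 w_0=\phi,\qquad w_{2j}(x)=\sum_ka_kw_j(2x-k),\qquad
 w_{2j+1}(x)=\sum_kb_kw_j(2x-k).
\end{equation}
Their integer translates form an orthonormal basis $\mathcal W$ of
$L^2(\R)$. The symbols $F_0(z)=\sum a_kz^k$ and $F_1(z)=\sum b_kz^k$
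satisfy $F_0(1)=2$ and
\begin{equation}\label{eq:qmf}
 |F_1(z)|=|F_0(-z)|,\qquad |F_\eps(z)|^2+|F_\eps(-z)|^2=4
 \qquad(|z|=1).
\end{equation}
We write $j=\sum_{r\ge1}\eps_r2^{r-1}$, call the infinite sequence
$\eps_1\eps_2\cdots$ the \emph{digits} of $j$, and put
$j_r=\lfloor j/2^r\rfloor$. If $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$ and
$m_\eps(\xi)=F_\eps(e^{-i\xi})/2$, then
$\widehat w_j(\xi)=\prod_{r\ge1}m_{\eps_r}(2^{-r}\xi)$. Iteration of
\eqref{eq:recursion} gives, for $j<2^n$ and $l\ge0$,
\begin{equation}\label{eq:cascade}
 w_{j+2^nl}(x)=\sum_kq_{n,j}(k)\,w_l(2^nx-k),\qquad
 q_{n,j}(k)=2^n\int w_j(y)\overline{\phi(2^ny-k)}\,dy.
\end{equation}
Unless indicated otherwise, $c$ and $C$ denote positive constants that
depend only on $\phi$.

\subsection{Mean size and the conjecture}
Let $p'$ be the exponent conjugate to $p$, and let
\[
 \mu_{n,p}=\Bigl(2^{-n}\sum_{j<2^n}\norm{w_j}_p^p\Bigr)^{1/p}.
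\]
Nielsen and Zhou \cite[Remark~3.4]{NZ} conjectured that, for the
Daubechies filters of length at least four, $\mathcal W$ is not a
Schauder basis of $L^p(\R)$ when $p\ne2$, and $\mu_{n,p}$ is unbounded
when $p>2$. Nielsen \cite[Theorem~1.2]{N26} proved this by showing that,
for $2<p<\infty$,
\begin{equation}\label{eq:nielsen}
 \lim_n\bigl(\norm{w_{2^n-1}}_p\norm{w_{2^n-1}}_{p'}\bigr)^{1/n}>1,\qquad
 \lim_n\norm{w_{2^n-1}}_p^{1/n}>1,\qquad \lim_n\mu_{n,p}^{1/n}>1.
\end{equation}
His proof uses the location and multiplicity of the zeros of the
Daubechies symbol, and it concerns one branch of the packet tree and one
average over the tree. Two questions remain: which filters behave in
this way, and which packets are large.

\subsection{Main results}
Our first theorem concerns the filters.

\begin{theorem}\label{thm:main}
Let $\phi$ be a scaling function of class \textup{(F)} or \textup{(D)}
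that is not a Haar function.
\begin{enumerate}[label=(\roman*)]
\item For every $n$, all but at most $C2^{(1-c)n}$ of the indices $j<2^n$
satisfy
\[
 \log\norm{w_j}_p\ge\Bigl(\frac12-\frac1p\Bigr)(cn-C)
 \qquad\text{for all }2<p\le\infty.
\]
In particular, $\liminf_n\mu_{n,p}^{1/n}\ge e^{c(1/2-1/p)}>1$ for
$2<p<\infty$.
\item Suppose that $\phi$ is of class \textup{(F)}, or that its essential
range on some bounded interval is infinite, as it is when $\phi$ is
continuous. Let $1\le p<\infty$, $p\ne2$. Then
$\sup_j\norm{w_j}_p\norm{w_j}_{p'}=\infty$, and $\mathcal W$ is not a
Schauder basis of $L^p(\R)$ in any order.
\end{enumerate}
\end{theorem}

The Haar functions must be excluded, and (i) fails if $\delta=0$ is
allowed in (D); see Section~\ref{sec:further}.

To describe individual packets in class (F), let $\Omega$ be the union of
all cycles of the map $z\mapsto z^2$ on the unit circle that consist of
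zeros of $F_0F_1$. This finite set contains $1$, and squaring permutes
it. Let $\sigma$ be the inverse permutation and $P$ its order. By
\eqref{eq:qmf}, each $t\in\Omega$ determines a unique digit $\eps(t)$
such that
\[
 F_{\eps(t)}(-t)=0,\qquad\text{or equivalently}\qquad
 |F_{\eps(t)}(t)|=2.
\]
A binary word is \emph{tame} if it equals
$\eps(\sigma t)\eps(\sigma^2t)\cdots\eps(\sigma^nt)$ for some
$t\in\Omega$ and $n\ge0$. Otherwise it is \emph{wild}. Define
\[
 \nu(j)=\text{the largest number of disjoint wild blocks of consecutive
 digits of }j.
\]
Blocks of zeros are tame. If $\Omega=\{1\}$ they are the only tame words,
and $\nu(j)$ is the binary digit sum $s(j)$. For $p\ne2$, set
\[
 \Theta_p(j)=\frac{\log\norm{w_j}_p}{1/2-1/p}.
\]

\begin{theorem}\label{thm:size}
Let $\phi$ be a scaling function of class \textup{(F)} that is not a Haar
function. There is $p_0>2$ such that the following hold for all $j\ge0$
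and $1\le p\le\infty$, $p\ne2$.
\begin{enumerate}[label=(\roman*)]
\item $\Theta_p(j)\ge c\,\nu(j)-C$.
\item $\Theta_p(j)\le C\nu(j)+C$ if $p\le p_0$. When $\phi$ is bounded and
$\Omega=\{1\}$, one can take $p_0=\infty$.
\item $\log\bigl(\norm{w_j}_p\norm{w_j}_{p'}\bigr)\ge c_p\nu(j)-C_p$,
where $c_p,C_p>0$ depend only on $\phi$ and $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:daub}
For a Daubechies or least-asymmetric filter of length at least four, all
$j\ge0$ and all $1\le p\le\infty$, $p\ne2$,
\[
 c\,s(j)-C\le\Theta_p(j)\le Cs(j)+C,\qquad
 \norm{w_j}_p\norm{w_j}_{p'}\ge e^{c_ps(j)-C_p}.
\]
For $p>2$, a set of packets is therefore bounded in $L^p(\R)$ exactly
when the digit sums of its indices are bounded.
\end{corollary}

\begin{proof}
For these filters $\phi$ is bounded, and $-1$ is the only zero of $F_0$ on
the unit circle \cite[Chapters~6--8]{D92}. Hence $\Omega=\{1\}$.
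\end{proof}

The case $j=2^n-1$ gives the first two inequalities in
\eqref{eq:nielsen}, and averaging over $j$ gives the third.

Two cases of the first question are not settled here, both for infinite
filters. We do not treat complex scaling functions without compact
support. In class (D), we do not prove Theorem~\ref{thm:main}(ii) for
scaling functions without compact support that take only finitely many
values on every bounded interval.

\subsection{Previous results}
Coifman, Meyer and Wickerhauser \cite{CMW} discovered that the averages
of $\|\widehat w_j\|_1$ are unbounded, and Fan \cite{Fan} found their
asymptotics. S\'er\'e \cite{Sere} estimated $\|\widehat w_j\|_1$ in terms
of the digits of $j$ for several types of filters. His work is the
closest precedent for the form of Theorem~\ref{thm:size}. The quantity
$\|\widehat w_j\|_1$ depends only on $|m_0|$, and in general it controls
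$\norm{w_j}_\infty$ only from above. For the Meyer filter, positivity
gives a reverse bound, and hence unboundedness in $L^p$ for large $p$.

Numerical estimates in \cite{NRMI} disproved the basis property for large
$p$ for a range of Daubechies, least-asymmetric and Coiflet filters. The
formulation by transition matrices and $p$-norm joint spectral radii is
from \cite{NZ}. The whole range $1<p<\infty$, $p\ne2$, was reached in
\cite{NACHA} for the Daubechies filter of length four, and in \cite{N26}
for all real filters with a Daubechies modulus. Both papers use the
equilibrium states of Feng and K\"aenm\"aki \cite{FK}, and the second
also uses a theorem of Protasov and Voynov \cite{PV}. The Coiflets are
explicitly left aside in \cite[Section~6.1]{N26}. We know of no earlier
result for $p$ near $2$ for the Coiflet, Meyer or Battle--Lemari\'e
packets.

\subsection{Strategy}
For some finite filters the branch $w_{2^n-1}$ is bounded in $L^p$ for
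$p$ near $2$ (Section~\ref{sec:branch}), so that branch cannot decide the
general problem. We work with arbitrary digit sequences and do not use
the matrix pressure.
\begin{itemize}
\item \emph{Spanning.} Irreducibility is replaced by a statement about
finite words, whose exceptions are the tame words. The companion matrix
and the square-root identity used for this come from
\cite[Lemma~2.2]{N26}, which follows Protasov \cite{P06}. Cycles enter as
they do in Cohen's criterion \cite[Section~6.3]{D92}.
\item \emph{Uneven energy.} Each wild block distributes the local energy
unevenly. The proof is a finite, nonstationary version of an idea of
Protasov and Voynov \cite[Section~9.4]{PV}: an even distribution would
force all zeros of the symbol onto the unit circle. A stopping time then
gives a definite gain in H\"older's inequality.
\item \emph{Periodic packets.} For infinite filters, a long run of zero
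digits makes a packet factor approximately, and one factor is a periodic
packet in the sense of \cite{HW}. An integrality argument shows that the
periodic packets are all unimodular only in the Haar case.
\end{itemize}
Sections~\ref{sec:masks}--\ref{sec:holder} prove Theorem~\ref{thm:size},
and Sections~\ref{sec:periodic} and \ref{sec:conclusion} prove
Theorem~\ref{thm:main}. Section~\ref{sec:further} discusses sharpness.
We use throughout that $\log\norm f_p$ is convex in $1/p$. It follows
that $\Theta_p(j)$ is nondecreasing in $p$, and that
$\norm f_p\norm f_{p'}$ is nondecreasing in $|1/2-1/p|$.

\section{Mask identities and spanning}\label{sec:masks}

In Sections~\ref{sec:masks}--\ref{sec:holder}, $\phi$ is of class (F) and
is not a Haar function. Translate $\phi$ so that $a$ is supported in
$\{0,\ldots,d\}$ with $a_0a_d\ne0$. By \eqref{eq:qmf}, $d$ is odd. Replace
$b_k$ by $(-1)^k\overline{a_{d-k}}$. By the product formula for
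$\widehat w_j$, these changes affect each packet only by a translation
and a sign. Now all packets are supported in $[0,d]$, and each
$F=F_\eps=\sum_kf_\eps(k)z^k$ has degree $d$ and $F(0)\ne0$. If
$\overline F$ has the conjugate coefficients, \eqref{eq:qmf} gives
\begin{equation}\label{eq:laurent}
 F(z)\overline F(1/z)+F(-z)\overline F(-1/z)=4\qquad(z\ne0).
\end{equation}
In particular $F(z)$ and $F(-z)$ are coprime.

The exclusion of the Haar function is used through the next lemma, a
variant of Daubechies' argument on symmetric filters
\cite[Section~8.1]{D92}.

\begin{lemma}\label{lem:zero}
Each of $F_0,F_1$ has a zero off the unit circle.
\end{lemma}
\begin{proof}
Otherwise $\overline F(1/z)$ is a constant multiple of $z^{-d}F(z)$ for
one of them. Since $d$ is odd, \eqref{eq:laurent} then says that
$F(z)^2-F(-z)^2$ is a monomial. So the even and odd parts of $F$ are
monomials, and $a_0,a_d$ are the only nonzero coefficients of $a$. From
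$a_0+a_d=2=|a_0|^2+|a_d|^2$ we get $a_0=a_d=1$, so
$\phi=d^{-1}\mathbf 1_{[0,d]}$. Now $\norm\phi_2=1$ forces $d=1$, which is
the Haar case.
\end{proof}

\subsection{Transition matrices}
For $v\in\C^d$ and $\eps,\eta\in\{0,1\}$, define
\[
 W_jv(x)=\sum_{\alpha=0}^{d-1}v_\alpha w_j(x+\alpha)\quad(0\le x\le1),
 \qquad
 (T_{\eps,\eta}v)_\beta=\sum_{\alpha=0}^{d-1}
 f_\eps(\eta+2\alpha-\beta)v_\alpha\quad(0\le\beta<d).
\]
Norms of $W_jv$ are taken on $[0,1]$, and $|v|$ is the Euclidean norm.
Given digits $\eps_1\eps_2\cdots$ and a binary word
$I=\eta_1\cdots\eta_n$, put
$T_I=T_{\eps_n,\eta_n}\cdots T_{\eps_1,\eta_1}$. We write $\E_n$ for the
average over the $2^n$ words $I$ of length $n$. With the digits of $j$,
the recursion \eqref{eq:recursion} gives
\begin{equation}\label{eq:zoom}
 W_jv\Bigl(2^{-n}x+\sum_{r\le n}\eta_r2^{-r}\Bigr)=W_{j_n}T_Iv(x),
 \qquad \norm{W_jv}_p^p=\E_n\norm{W_{j_n}T_Iv}_p^p .
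\end{equation}

Let $e(t)=(1,t,\ldots,t^{d-1})^{\mathsf T}$. The following algebraic
facts are essentially contained in \cite[Section~2]{N26} and \cite{P06}.

\begin{lemma}\label{lem:algebra}
Fix $\eps$, and write $F=F_\eps$, $f=f_\eps$ and $T_\eta=T_{\eps,\eta}$.
\begin{enumerate}[label=(\alph*)]
\item $T_0$ and $T_1$ are invertible.
\item $T_0e(z^2)+zT_1e(z^2)=F(z)e(z)$ for all $z$.
\item The eigenvalues of $R_\eps=T_0T_1^{-1}$ are the solutions of
$F(-t)=0$. Each eigenvector for $t$ is a multiple of $e(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $T_\eta^{\mathsf T}u=0$ and $u(z)=\sum u_\beta z^\beta$, then
$F(z)u(z)$ is even or odd. By coprimality $F(z)$ divides $u(-z)$, whose
degree is less than $d$. Hence $u=0$.

(b) Coordinate $\beta$ of the left side is
$\sum_{k=0}^{2d-1}f(k-\beta)z^k=z^\beta F(z)$.

(c) Put $y_\beta=\sum_\alpha f(1+2\alpha-\beta)v_\alpha$ for
$0\le\beta\le d$. Then $T_1v=(y_0,\ldots,y_{d-1})$ and
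$T_0v=(y_1,\ldots,y_d)$. The odd coefficients of $F(z)F(-z)$ vanish, so
$\sum_{\beta=0}^d(-1)^\beta f(\beta)y_\beta=0$. Thus $R_\eps$ is the
companion matrix of $F(-z)$.
\end{proof}

\subsection{Spanning along a word}
Fix digits $\eps_1\eps_2\cdots$ and $v\ne0$, and set
\[
 X_r=\{T_Iv:|I|=r\},\qquad U_r=\operatorname{span}X_r .
\]
We show that $U_n$ is the whole space unless the word
$\eps_1\cdots\eps_n$ is tame away from its two ends.

\begin{lemma}\label{lem:span}
Suppose that $n\ge2d^2+d$ and $U_n\ne\C^d$. Then there is $t\in\Omega$
such that $e(t)\in U_d$ and $\eps_{d+r}=\eps(\sigma^rt)$ for
$1\le r\le n-2d^2-d$.
\end{lemma}
\begin{proof}
By invertibility, $\dim U_r$ is nondecreasing. It lies in
$\{1,\ldots,d-1\}$ for $r\le n$, so $\dim U_r=\dim U_{r-1}$ for some
$r\le d$. Both matrices $T_{\eps_r,\eta}$ then map $U_{r-1}$ onto $U_r$.
Hence $U_r$ is invariant under $R_{\eps_r}$, and contains a vector $e(z)$
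with $z\ne0$.

By Lemma~\ref{lem:algebra}(b), if $e(z^2)\in U_{r-1}$ and
$F_{\eps_r}(z)\ne0$, then $e(z)\in U_r$. By coprimality, this applies to
at least one square root of each nonzero number. We can therefore choose
$t\ne0$ with $e(t)\in U_d$. Define
\[
 D_d=\{t\},\qquad
 D_r=\{z:z^2\in D_{r-1},\ F_{\eps_r}(z)\ne0\}\quad(d<r\le n).
\]
Squaring maps $D_r$ onto $D_{r-1}$, and $e(z)\in U_r$ for $z\in D_r$. The
Vandermonde determinant gives $|D_r|\le d-1$. Moreover,
\begin{equation}\label{eq:nobranch}
 |D_r|=|D_{r-1}|\quad\Longrightarrow\quad
 F_{\eps_r}(-z)=0\ \text{ for all }z\in D_r.
\end{equation}

The size $|D_r|$ increases at most $d-2$ times. Since
$(d-1)(2d+1)\le2d^2$, it is constant on some range
$r_0\le r\le r_0+2d+1$ with $r_0\ge n-2d^2$. Let $z_0\in D_{r_0}$, and
choose $z_k\in D_{r_0+k}$ with $z_k^2=z_{k-1}$ for $1\le k\le2d+1$. By
\eqref{eq:nobranch}, these $2d+1$ points are zeros of $F_0(-z)F_1(-z)$,
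so two of them coincide. The points between these two form a cycle under
squaring. This cycle lies on the unit circle, and by \eqref{eq:qmf} it is
contained in $\Omega$. Repeated squaring gives $z_0\in\Omega$.

Thus $D_r\subset\Omega$ for $d\le r\le r_0$. Squaring is injective on
$\Omega$, so $D_r=\{\sigma^{r-d}t\}$ in this range. Now
\eqref{eq:nobranch} gives $\eps_r=\eps(\sigma^{r-d}t)$ for $d<r\le r_0$.
\end{proof}

Put $L=3d^2+d+P+1$. We call $j$ \emph{active} if its block
$\eps_{d+1}\cdots\eps_{d+P+1}$ is wild, and we call $r\ge0$ an
\emph{active position} of $j$ if $j_r$ is active. Lemma~\ref{lem:span}
shows that
\begin{equation}\label{eq:full}
 U_n=\C^d\qquad\text{if $j$ is active, $v\ne0$ and }n\ge L-d^2.
\end{equation}
It remains to count the active positions.

\begin{lemma}\label{lem:words}
A word of length at least $P+1$ is tame if all its blocks of length $P+1$
are tame. Every $j$ has at least $(\nu(j)-d)/L$ active positions at
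mutual distances at least $L$.
\end{lemma}
\begin{proof}
Such a word has period $P$. Its first $P$ letters agree with a sequence
$(\eps(\sigma^rt))_{r\ge1}$, which also has period $P$. This proves the
first claim.

Any extension of a wild word is wild. Together with the first claim, this
shows that every wild block of digits contains the starting point of a
wild block of length $P+1$. Hence there are at least $\nu(j)-d$ active
positions. Keep every $L$th one.
\end{proof}

\section{Local energy and the lower bound}\label{sec:energy}

The Hermitian forms $Q_j(v)=\norm{W_jv}_2^2$ measure local energy. We
first show that they are uniformly nondegenerate. For $j=0$ this is the
classical local linear independence of the translates of $\phi$; see
\cite{Lem}.

\begin{lemma}\label{lem:gram}
We have $c|v|^2\le Q_j(v)\le|v|^2$ for all $j$ and $v$.
\end{lemma}
\begin{proof}
The integer translates of $w_j$ are orthonormal. Hence $Q_j$ has trace
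one, which gives the upper bound, and $Q_j(e(t))=1$ whenever $|t|=1$.

Suppose that $Q_j(v)\to0$ along a sequence of indices $j$ and unit
vectors $v$. Let $n=2d^2+d$. Passing to a subsequence, we may assume that
the first $n$ digits are fixed, that the vectors converge, and that
$Q_{j_r}$ tends to a form $Q^{(r)}$ for each $r\le n$. Form the spaces
$U_r$ from the limit vector. By \eqref{eq:zoom}, the semidefinite form
$Q^{(r)}$ vanishes on $X_r$, hence on $U_r$. Since $Q^{(n)}$ has trace
one, $U_n\ne\C^d$. Lemma~\ref{lem:span} now gives $e(t)\in U_d$ with
$|t|=1$. This contradicts $Q^{(d)}(e(t))=1$.
\end{proof}

For an active index, the energy cannot be shared equally among the
dyadic intervals of length $2^{-L}$.

\begin{proposition}\label{prop:uneven}
There is $\vartheta\in(0,1)$ such that, for all active $j$ and all $v$,
\[
 \E_L\,Q_{j_L}(T_Iv)^{1/2}\le\vartheta\,Q_j(v)^{1/2}.
\]
\end{proposition}
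\begin{proof}
With $\vartheta=1$ this is the Cauchy--Schwarz inequality. Only $L$ digits
are involved, and by Lemma~\ref{lem:gram} the forms $Q_{j_L}$ lie in a
compact set of positive definite forms. It is therefore enough to exclude
equality. Suppose, then, that $Q$ is positive definite and that $Q(u)=1$
for all $u\in X_L$.

Define $Q^{(L)}=Q$ and
$Q^{(r-1)}(u)=\frac12\sum_\eta Q^{(r)}(T_{\eps_r,\eta}u)$. Each $Q^{(r)}$
is positive definite and equals one on $X_r$. Let $\mathcal H_r$ be the
real span of the Hermitian matrices $uu^*$, $u\in X_r$. The two maps
$H\mapsto T_{\eps_r,\eta}HT_{\eps_r,\eta}^*$ send $\mathcal H_{r-1}$
injectively into $\mathcal H_r$. Since $1\le\dim\mathcal H_r\le d^2$, both
are bijective for some $r$ with $L-d^2<r\le L$.

Let $\ell$ be the linear functional on Hermitian matrices with
$\ell(uu^*)=Q^{(r)}(u)$. Its compositions with the two maps both equal
one at $uu^*$ for $u\in X_{r-1}$, so they agree on $\mathcal H_{r-1}$.
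Writing $R=R_{\eps_r}$, we conclude that $H\mapsto RHR^*$ is a bijection
of $\mathcal H_r$ that preserves $\ell$. Thus
\[
 Q^{(r)}(R^ku)=1\qquad(u\in X_r,\ k\in\Z).
\]
By \eqref{eq:full}, $X_r$ spans $\C^d$. Hence the powers $R^k$, $k\in\Z$,
are bounded, and all eigenvalues of $R$ have modulus one. This
contradicts Lemmas~\ref{lem:zero} and \ref{lem:algebra}(c).
\end{proof}

Let $M_r$ be the function on $[0,1]$ obtained by averaging $|W_jv|^2$
over the dyadic intervals of length $2^{-r}$. By \eqref{eq:zoom}, its
values are the numbers $Q_{j_r}(T_Iv)$. The integral $\int M_r^{1/2}$ is
nonincreasing in $r$. If $j$ has $k$ active positions in $[0,n-L]$ at
mutual distances at least $L$, Proposition~\ref{prop:uneven} gives
\begin{equation}\label{eq:decay}
 \norm{W_jv}_1\le\int_0^1M_n^{1/2}\le\vartheta^k\norm{W_jv}_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:size}(i)]
Sum \eqref{eq:decay} over the $d$ coordinate vectors and use
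Lemma~\ref{lem:words}. This gives
$\norm{w_j}_1\le d\,\vartheta^{(\nu(j)-d)/L}$. Hence
$\Theta_p(j)\ge\Theta_1(j)=-2\log\norm{w_j}_1\ge c\nu(j)-C$.
\end{proof}

\section{Tame words and the upper bound}\label{sec:tame}

Along a tame word, the transition matrices stay bounded on the span of
certain vectors $e(t)$ and contract in mean square on the quotient. The
contraction survives a small increase of the exponent.

\begin{lemma}\label{lem:tame}
There is $p_1\in(2,\infty)$ such that $\E_n|T_Iv|^{p_1}\le C|v|^{p_1}$
whenever $\eps_1\cdots\eps_n$ is tame.
\end{lemma}
\begin{proof}
Since $\Omega$ is finite, we may fix one sequence
$\eps_r=\eps(\sigma^rt_0)$, $r\ge1$. Let $N\ge2d^2+d+P$ be a multiple of
$P$. It suffices to consider multiples $n$ of $N$.

Let $Y$ be the span of the vectors $e(t)$ for which $t\in\Omega$ and
$\eps(\sigma^rt)=\eps_r$ for all $r\ge1$. Fix such a $t$.
Lemma~\ref{lem:algebra}(b) at $z=\pm\sigma^rt$ shows that
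$T_{\eps_r,\eta}e(\sigma^{r-1}t)$ is a unimodular multiple of
$e(\sigma^rt)$. So $e(t)$ is an eigenvector with unimodular eigenvalue of
every $T_I$ with $|I|=N$. Hence $Y$ is invariant under these matrices,
and all their products are uniformly bounded on $Y$.

Consider the forms $Q_j$, where $j$ has digits
$\eps_1\cdots\eps_{kN}00\cdots$ and $k=0,1,\ldots$. Let $Q$ be a limit
point of their Ces\`aro means. By Lemma~\ref{lem:gram} and
\eqref{eq:zoom}, $Q$ is positive definite and $\E_NQ(T_Iv)=Q(v)$. Let $S$
be the projection onto the $Q$-orthogonal complement $Y^\perp$ along $Y$.
We claim that
\begin{equation}\label{eq:contract}
 \E_NQ(ST_Iv)<Q(v)\qquad(0\ne v\in Y^\perp).
\end{equation}
If not, then $U_N\subset Y^\perp\ne\C^d$. Lemma~\ref{lem:span} gives
$t\in\Omega$ with $e(t)\in U_d$ and $\eps_{d+r}=\eps(\sigma^rt)$ for
$1\le r\le P$. By periodicity this identity holds for all $r\ge1$. Then
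$e(\sigma^{N-d}t)$ belongs to both $U_N$ and $Y$, which is impossible.

By \eqref{eq:contract} and compactness, there are $p_1>2$ and $\rho<1$
such that
\[
 \E_NQ(ST_Iv)^{p_1/2}\le\rho^{p_1}Q(v)^{p_1/2}\qquad(v\in Y^\perp).
\]
Let $I_1,I_2,\ldots$ be independent uniformly distributed words of length
$N$, and put $v_0=v$ and $v_k=T_{I_k}v_{k-1}$. Since
$Sv_k=ST_{I_k}Sv_{k-1}$, the $L^{p_1}$ norm of the random vector $Sv_k$ is
at most $C\rho^k|v|$. Finally,
\[
 v_k=Sv_k+\sum_{l=0}^kT_{I_k}\cdots T_{I_{l+1}}y_l,\qquad
 y_0=(1-S)v,\quad y_l=(1-S)T_{I_l}Sv_{l-1}\quad(l\ge1).
\]
All $y_l$ lie in $Y$. Minkowski's inequality therefore bounds the
$L^{p_1}$ norm of $v_k$ by $C|v|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(ii)]
Apply Lemma~\ref{lem:tame} to words of zeros. By Lemma~\ref{lem:gram}, the
dyadic averages $M_n$ of $|W_0v|^2$ are bounded in $L^{p_1/2}$. Fatou's
lemma gives $\phi\in L^{p_1}$.

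Let $2\le p\le p_1$. Since $\norm{W_lu}_p\le\sqrt d\,|u|\norm{w_l}_p$,
formula \eqref{eq:zoom} and Lemma~\ref{lem:tame} give
\begin{equation}\label{eq:step}
 \norm{w_j}_p\le C\norm{w_{j_n}}_p\qquad
 \text{if $n=1$, or if $\eps_1\cdots\eps_n$ is tame.}
\end{equation}
Remove the shortest wild initial block from the digits of $j$, and
repeat. After at most $\nu(j)$ removals, every initial block of the
remainder is tame. Each removed block is a tame word followed by one
digit. Hence $\norm{w_j}_p\le C^{2\nu(j)+1}\norm\phi_p$. By monotonicity of
$\Theta_p$, this proves (ii) with $p_0=p_1$.

If $\phi$ is bounded, then $|q_{n,0}(k)|\le\norm\phi_\infty\norm\phi_1$ in
\eqref{eq:cascade}, so $\norm{w_{2^nl}}_\infty\le C\norm{w_l}_\infty$. If
also $\Omega=\{1\}$, then \eqref{eq:step} holds for $p=\infty$, and the
same argument applies.
\end{proof}

\section{A gain in H\"older's inequality}\label{sec:holder}

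By symmetry and monotonicity, it suffices to prove
Theorem~\ref{thm:size}(iii) for $2<p\le p_1$. Fix such a $p$; constants in
this section may depend on it. Define
\[
 \Lambda(j)=\inf_{v\ne0}\frac{\norm{W_jv}_p}{\norm{W_jv}_2},\qquad
 \Pi(j)=\inf_{v\ne0}\frac{\norm{W_jv}_p\norm{W_jv}_{p'}}{\norm{W_jv}_2^2}.
\]
Both numbers are at least one. By \eqref{eq:zoom} and Jensen's inequality,
$\Lambda(j)\ge\Lambda(j_n)$. If $f=W_jv$ and $E$ is a union of dyadic
intervals $J$ of length $2^{-n}$, then H\"older's inequality for sums and
\eqref{eq:zoom} give
\begin{equation}\label{eq:local}
 \norm f_{L^p(E)}\norm f_{L^{p'}(E)}
 \ge\sum_{J\subset E}\norm f_{L^p(J)}\norm f_{L^{p'}(J)}
 \ge\Pi(j_n)\int_E|f|^2.
\end{equation}
In particular $\Pi(j)\ge\Pi(j_n)$. To improve this inequality, we first
show that every vector comes within a constant factor of the infimum
$\Lambda(j)$.

\begin{lemma}\label{lem:condition}
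There is $K$ such that $\norm{W_jv}_p\le K\Lambda(j)\norm{W_jv}_2$ for all
$j$ and $v$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gram}, it suffices to prove
$\norm{w_j}_p\le C\Lambda(j)$.

Suppose first that $j$ is active, and let $|v|=1$. By \eqref{eq:full} and
compactness of the unit sphere, each coordinate vector is a linear
combination of the vectors $T_Iv$, $|I|=L$, with uniformly bounded
coefficients. Together with \eqref{eq:step} and \eqref{eq:zoom}, this
gives
\[
 \norm{w_j}_p\le C\norm{w_{j_L}}_p
 \le C\max_{|I|=L}\norm{W_{j_L}T_Iv}_p\le C\norm{W_jv}_p.
\]
Since $\norm{W_jv}_2\le1$, the claim follows.

In general, let $r$ be the first active position of $j$. By
Lemma~\ref{lem:words}, the possibly empty word $\eps_{d+1}\cdots\eps_r$ is
tame. Hence \eqref{eq:step} gives
$\norm{w_j}_p\le C\norm{w_{j_r}}_p\le C\Lambda(j_r)\le C\Lambda(j)$. If
there is no active position, the same reasoning gives
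$\norm{w_j}_p\le C\norm\phi_p\le C\Lambda(j)$.
\end{proof}

The gain comes from the intervals on which the local energy first
becomes small. They carry a smaller share of $|f|^p$ than of $|f|^2$.

\begin{proposition}\label{prop:gain}
There are $k\ge1$ and $\lambda>1$ with the following property. If $j$ has
$k$ active positions in $[0,n-L]$ at mutual distances at least $L$, then
$\Pi(j)\ge\lambda\Pi(j_n)$.
\end{proposition}
\begin{proof}
Choose $\tau\in(0,\frac12)$ with $K^p\tau^{p/2-1}\le\frac12$, and then $k$
with $\vartheta^k\le\frac12\sqrt\tau$. Let $f=W_jv$ with $\norm f_2=1$, and
let $M_r$ be the dyadic averages of $|f|^2$. By Lemmas~\ref{lem:gram} and
\ref{lem:algebra}(a), $M_{r+1}\ge c_0M_r$ for a constant $c_0\in(0,1)$
depending only on $\phi$.

Let $E=\{\min_{r\le n}M_r<\tau\}$. By \eqref{eq:decay} and Markov's
inequality, $|E|\ge\frac12$. Decompose $E$ into the maximal dyadic
intervals $J$ on which the average $M_J$ of $|f|^2$ is less than $\tau$.
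Maximality gives $M_J\ge c_0\tau$. Hence
\[
 y:=\int_E|f|^2\in[c_0\tau/2,\ \tau].
\]
If $|J|=2^{-r}$, then Lemma~\ref{lem:condition} and
$\Lambda(j_r)\le\Lambda(j)\le\norm f_p$ give
\[
 \int_J|f|^p\le|J|\,K^p\Lambda(j_r)^pM_J^{p/2}
 \le\tfrac12\norm f_p^p\int_J|f|^2.
\]
Therefore $x:=\norm f_p^{-p}\int_E|f|^p$ satisfies $0<x\le y/2$.

Apply \eqref{eq:local} to $E$ and to its complement, raise both
inequalities to the power $p'$, and add the resulting lower bounds for
the integrals of $|f|^{p'}$. We obtain
\[
 \Bigl(\frac{\norm f_p\norm f_{p'}}{\Pi(j_n)}\Bigr)^{p'}
 \ge y^{p'}x^{1-p'}+(1-y)^{p'}(1-x)^{1-p'}.
\]
The right side is strictly decreasing in $x\in(0,y]$ and equals one at
$x=y$. It is thus at least its value at $x=y/2$. That value is a
continuous function of $y\in[c_0\tau/2,\tau]$ and exceeds one. Let
$\lambda^{p'}$ be its minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(iii)]
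Divide the active positions given by Lemma~\ref{lem:words} into
consecutive groups of $k$, and apply Proposition~\ref{prop:gain} to one
group after another. This gives
$\Pi(j)\ge\lambda^{\lfloor(\nu(j)-d)/(kL)\rfloor}$. H\"older's inequality
for the sum over the $d$ unit intervals in $[0,d]$ gives
$\norm{w_j}_p\norm{w_j}_{p'}\ge\Pi(j)$.
\end{proof}

\section{Periodic packets and rigidity of the Haar function}
\label{sec:periodic}

We now let $\phi$ be of class (D), with the original conventions of
Section~\ref{sec:intro}. The decay in (D) is preserved by convolution.
Hence it holds for the sequences $a,b$ and, with a constant depending on
$l$, for each $w_l$. In particular $m_0$ and $m_1$ are H\"older continuous
of order $\delta$. Define
\[
 \tw_l(x)=\sum_kw_l(x-k),\qquad K_l(x,y)=\sum_kw_l(x-k)\phi(y-k).
\]
The \emph{periodic packets} $\tw_l$ are bounded and orthonormal in
$L^2[0,1]$. Their norms are taken on $[0,1]$. The kernels satisfy
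\begin{equation}\label{eq:kernel}
 |K_l(x,y)|\le C_l(1+|x-y|)^{-1-\delta},\qquad
 \int K_l(x,y)\,dy=\tw_l(x).
\end{equation}

The periodic packets appear whenever two groups of digits are far apart.

\begin{lemma}\label{lem:factor}
For fixed $j,l\ge0$ and $1\le p<\infty$, we have
$\lim_{n\to\infty}\norm{w_{j+2^nl}}_p=\norm{w_j}_p\norm{\tw_l}_p$.
\end{lemma}
\begin{proof}
For $2^n>j$, formula \eqref{eq:cascade} reads
$w_{j+2^nl}(x)=\int K_l(2^nx,2^nx+u)\,w_j(x+2^{-n}u)\,du$. By
\eqref{eq:kernel},
\[
 \norm{w_{j+2^nl}-w_j\,\tw_l(2^n\cdot)}_p
 \le C_l\int\frac{\norm{w_j(\cdot+2^{-n}u)-w_j}_p}{(1+|u|)^{1+\delta}}\,du
 \longrightarrow0.
\]
The functions $|\tw_l(2^n\cdot)|^p$ tend weak-$*$ in $L^\infty$ to their
mean, and $|w_j|^p\in L^1$. The claim follows.
\end{proof}

We must therefore understand when the moduli of the periodic packets are
constant.

\begin{proposition}\label{prop:rigid}
\leavevmode
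\begin{enumerate}[label=(\alph*)]
\item If each $|\tw_j|$ is a.e.\ constant on the set where it is nonzero,
then $\phi$ has finite essential range on every bounded interval.
\item If $|\tw_j|=1$ a.e.\ for every $j$, then $\phi$ is a Haar function.
\end{enumerate}
\end{proposition}
\begin{proof}
For $j<2^n$, let $v_{n,j}(k)=\sum_{h\in\Z}q_{n,j}(k+2^nh)$. Periodization
of \eqref{eq:cascade} gives
\begin{equation}\label{eq:periodic}
 \tw_{j+2^nl}(2^{-n}x)=\sum_kv_{n,j}(k)\,w_l(x-k).
\end{equation}
The case $l=0$ has two consequences. First,
$v_{n,j}(k)=\int\tw_j(2^{-n}x)\phi(x-k)\,dx$, so
$|v_{n,j}(k)|\le\norm\phi_1\norm{\tw_j}_\infty$. Second, the square matrix
$2^{-n/2}(v_{n,j}(k))_{0\le j,k<2^n}$ has orthonormal rows, and hence
orthonormal columns.

(a) For $x\in[0,1]$, put $\phi_x=(\phi(x-k))_k\in\ell^1$. Take $x,y$
outside a suitable null set, with
$\norm{\phi_x-\phi_y}_{\ell^1}<1/\norm\phi_1$. By \eqref{eq:periodic},
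\[
 |\tw_j(2^{-n}x)-\tw_j(2^{-n}y)|<\norm{\tw_j}_\infty\qquad(j<2^n).
\]
The values of $\tw_j$ lie in $\{0,\pm\norm{\tw_j}_\infty\}$, so these
differences vanish. Thus $\phi_x-\phi_y$ annihilates all $2^n$-periodic
sequences for every $n$, and $\phi_x=\phi_y$. By (D), the set of all
$\phi_x$ is totally bounded in $\ell^1$. It is therefore finite once the
null set is discarded.

(b) \emph{Step 1: the kernels vanish away from the diagonal.} Fix
$l\in\{0,1\}$. By \eqref{eq:periodic} and orthonormality of the columns,
\[
 S_n(x,y):=\sum_{j<2^n}\tw_{j+2^nl}(2^{-n}x)\,\tw_j(2^{-n}y)
 =2^n\sum_{h\in\Z}K_l(x,y+2^nh).
\]
For a.e.\ $(x,y)$ every term of the first sum is $\pm1$, so $S_n(x,y)$ is
an integer. If $|x-y|\le2^{n-1}$, then \eqref{eq:kernel} gives
\[
 |S_n(x,y)-2^nK_l(x,y)|\le C2^{-n\delta}.
\]
In this region $S_{n+1}-2S_n$ is an integer of modulus at most
$3C2^{-n\delta}$. It vanishes for $n\ge n_0$, with $n_0$ independent of
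$x,y$. Consequently
\[
 2^nK_l(x,y)=2^n\lim_{r\to\infty}2^{-r}S_r(x,y)=S_n(x,y)\in\Z
 \qquad(n\ge n_0,\ |x-y|\le2^{n-1}).
\]
If also $|x-y|\ge2^{n-2}$, this integer is $O(2^{-n\delta})$ by
\eqref{eq:kernel}, and so it is zero for large $n$. Thus $K_l=0$ a.e.\
outside a strip $|x-y|\le A$, and $K_l$ has finite essential range.

\emph{Step 2: a compactly supported generator} (compare \cite{Lem}). The
kernel $K_0$ represents the orthogonal projection onto the closed real
span $V$ of the translates of $\phi$. Let $V^k$ be the space of functions
in $V$ supported in $[k,\infty)$. These spaces are translates of each
other, they are nonzero by Step~1, and their intersection is zero. Hence
there is a unit vector $\varphi\in V^0\ominus V^1$.

The translates of $\varphi$ are orthonormal, so $\widehat\varphi$ is
$\widehat\phi$ times a periodic unimodular function, and they span $V$. A
function supported in $[A+1,\infty)$ projects into $V^1$, so it is
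orthogonal to $\varphi$. Thus $\varphi$ has compact support. The
coefficients of $\phi$ with respect to the translates of $\varphi$ are
then summable, and
\[
 \widehat\phi(\xi)=U(e^{-i\xi})\widehat\varphi(\xi),
\]
where $U$ is continuous and unimodular with real Fourier coefficients.
After a change of sign, $\int\varphi=U(1)=1$.

\emph{Step 3: the generator is a Haar function.} Since $V$ is contained in
its dilate, $\varphi$ is a scaling function of class (F). Translate it so
that its filter is $a'_0,\ldots,a'_d$ with $a_0'a_d'\ne0$. Its support then
has convex hull $[0,d]$. We have
$K_0(x,y)=\sum_k\varphi(x-k)\varphi(y-k)$, which equals
$\varphi(x)\varphi(y)$ on $(0,1)\times(d-1,d)$. By Step~1, the essential
range of $\varphi$ on each of these two intervals is finite, and it
contains a nonzero number. For $0<x<1$ the refinement equation reads
\[
 \varphi(x/2)=a_0'\varphi(x),\qquad \varphi(d-x/2)=a_d'\varphi(d-x).
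\]
Hence $|a_0'|=|a_d'|=1$. Since $\sum a_k'=\sum|a_k'|^2=2$, the other
coefficients vanish. As in Lemma~\ref{lem:zero},
$\varphi=\mathbf 1_{[0,1)}$.

\emph{Step 4: $U$ is a monomial.} On the unit circle $U(1/z)=1/U(z)$, so
\[
 F_0(z)=(1+z)\frac{U(z^2)}{U(z)},\qquad
 F_1(z)=-zF_0(-1/z)=(1-z)\frac{U(-z)}{U(z^2)}.
\]
Define $D$ by $D(z^2)=U(z)U(-z)/U(z^2)^2$, and let $\psi$ be the Haar
wavelet. Then $\widehat w_1(\xi)=(DU)(e^{-i\xi})\widehat\psi(\xi)$. The
operator with kernel $K_1$ sends $\phi(\cdot-k)$ to $w_1(\cdot-k)$. It
therefore sends $\varphi$ to the function with Fourier transform
$D(e^{-i\xi})\widehat\psi(\xi)$. By Step~1 this function has compact
support. So $D$ is a unimodular Laurent polynomial, that is, a monomial.

Write $U(z)=z^\kappa e^{ig(z)}$ with $g$ real and continuous. Comparing
winding numbers in the definition of $D$, we find that
$g(z)+g(-z)-2g(z^2)$ is constant. The Fourier coefficients of $g$ thus
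satisfy $\widehat g(k)=\widehat g(2k)$ for $k\ne0$. They tend to zero, so
$g$ is constant. Hence $U(z)=z^\kappa$ and
$\phi=\mathbf 1_{[\kappa,\kappa+1)}$.
\end{proof}

\section{Entropy and proof of the main theorem}\label{sec:conclusion}

We continue with $\phi$ of class (D). Lemma~\ref{lem:factor} is not uniform
in $j$ and $l$, so it gives no information about typical packets. We
obtain a uniform substitute in $L^2$ from the vectors
\[
 \bw_j(\theta)=\bigl(\widehat w_j(\theta+2\pi k)\bigr)_{k\in\Z}\in\ell^2.
\]
Their entries are the Fourier coefficients of
$\sum_kw_j(x+k)e^{-i\theta(x+k)}$. Hence each $\bw_j$ is uniformly
continuous, and orthonormality gives $\norm{\bw_j(\theta)}=1$ for every
$\theta$. On the Fourier side, \eqref{eq:cascade} becomes
\begin{equation}\label{eq:fourier}
 \widehat w_{j+2^nl}(2^n\theta)=m_{n,j}(\theta)\widehat w_l(\theta),\qquad
 m_{n,j}(\theta)=\prod_{r=1}^nm_{\eps_r}(2^{n-r}\theta),
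\end{equation}
and \eqref{eq:qmf} implies
$\sum_{k=0}^{2^n-1}|m_{n,j}(\theta+2\pi k2^{-n})|^2=1$.

\begin{lemma}\label{lem:holder}
For all $j,\theta,t$,
\[
 \norm{\bw_j(\theta+t)-\bw_j(\theta)}\le C|t|^\delta,\qquad
 \int|w_j(x)|^2\log(1+|x|)\,dx\le C.
\]
\end{lemma}
\begin{proof}
Let $\Delta_j(t)=\sup_\theta\norm{\bw_j(\theta+t)-\bw_j(\theta)}$. The even
and odd entries of $\bw_{2j+\eps}(\theta)$ form the vectors
$m_\eps(\xi)\bw_j(\xi)$ with $\xi=\theta/2$ and $\xi=\theta/2+\pi$. By
\eqref{eq:qmf} and the H\"older continuity of $m_\eps$,
\[
 \Delta_{2j+\eps}(t)\le\Delta_j(t/2)+C|t|^\delta.
\]
Iterating, we get $\Delta_j(t)\le\Delta_0(2^{-n}t)+C|t|^\delta$ whenever
$2^n>j$. Letting $n\to\infty$ proves the first estimate.

By Plancherel's theorem,
$\int|w_j(x)|^2|e^{itx}-1|^2dx\le C|t|^{2\delta}$. Integrate against $dt/t$
over $(0,1)$, and use $\int_0^1|e^{itx}-1|^2\,dt/t\ge2\log(1+|x|)-C$. This
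gives the second estimate.
\end{proof}

Assume now that $\phi$ is not a Haar function. By
Proposition~\ref{prop:rigid}(b), there are $l$ and
$\tau\in2\pi\Z\setminus\{0\}$ such that
\[
 \zeta:=\int_0^1|\tw_l(x)|^2e^{i\tau x}\,dx\ne0.
\]
One fixed block of digits reproduces this Fourier coefficient
approximately, whatever the other digits are.

\begin{lemma}\label{lem:detect}
There is an integer $B\ge1$ with $2^B>l$ such that
\[
 \Bigl|\int|w_J(x)|^2e^{i2^r\tau x}\,dx-\zeta\Bigr|\le\frac{|\zeta|}2
\]
whenever $J=j+2^r(l+2^Bh)$ with $r\ge B$, $0\le j<2^{r-B}$ and $h\ge0$.
\end{lemma}
\begin{proof}
Put $G_h(t,\theta)=\langle\bw_h(\theta),\bw_h(\theta+t)\rangle$. This
function is continuous and bounded by one. Lemma~\ref{lem:holder} gives
$|G_h(t,\theta)-1|\le C|t|^\delta$, and Parseval's identity gives
$G_l(\tau,0)=\zeta$. By Plancherel's theorem and \eqref{eq:fourier},
\begin{equation}\label{eq:coefficient}
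 \int|w_J(x)|^2e^{i2^r\tau x}\,dx
 =\int_{-\pi}^\pi G_{l+2^Bh}(\tau,\theta)\,d\omega(\theta),\qquad
 d\omega=\frac{2^r}{2\pi}|m_{r,j}(\theta)|^2\,d\theta,
\end{equation}
where $\omega$ is a probability measure on $[-\pi,\pi]$.

We first remove the dependence on $h$. With
$\theta_k=2^{-B}(\theta+2\pi k)$, formula \eqref{eq:fourier} gives
\[
 G_{l+2^Bh}(\tau,\theta)=\sum_{k=0}^{2^B-1}m_{B,l}(\theta_k)\,
 \overline{m_{B,l}(\theta_k+2^{-B}\tau)}\,G_h(2^{-B}\tau,\theta_k).
\]
Subtract the same identity for $h=0$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:future}
 |G_{l+2^Bh}(\tau,\theta)-G_l(\tau,\theta)|\le C|2^{-B}\tau|^\delta.
\end{equation}

Next we show that $\omega$ concentrates at zero. Since
$|\widehat\phi|\le1$ and $j<2^{r-B}$,
\[
 |m_{r,j}(\theta)|\ge|\widehat w_j(2^r\theta)|
 =|m_{r-B,j}(2^B\theta)\,\widehat\phi(2^B\theta)|.
\]
For an integer $A\ge0$ with $2A+1\le2^B$, substitution and periodization
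give
\[
 \omega\bigl\{|\theta|\le(2A+1)\pi2^{-B}\bigr\}
 \ge\min_{|\xi|\le\pi}\sum_{|k|\le A}|\widehat\phi(\xi+2\pi k)|^2.
\]
By Dini's theorem the right side tends to one as $A\to\infty$. Choose first
$A$ and then $B$ large. By \eqref{eq:future} and the continuity of
$G_l(\tau,\cdot)$ at zero, the integral \eqref{eq:coefficient} is then
within $|\zeta|/2$ of $\zeta$, uniformly in $r,j,h$.
\end{proof}

To pass from norms to bases we use the standard obstruction of
\cite[Lemma~3.1]{NZ} and \cite[Lemma~5.3]{N26}, with a small addition that
covers unbounded $\phi$.

\begin{lemma}\label{lem:basis}
Let $\phi$ be of class \textup{(F)} or \textup{(D)}, and let
$1\le p<\infty$. If $\mathcal W$ is a Schauder basis of $L^p(\R)$ in some
order, then $\sup_j\norm{w_j}_p\norm{w_j}_{p'}<\infty$.
\end{lemma}
\begin{proof}
The coefficient functionals $w^*\in L^{p'}$ of a Schauder basis satisfy
$\sup_{w\in\mathcal W}\norm w_p\norm{w^*}_{p'}<\infty$. So it suffices to
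show that $w^*=w$. The difference annihilates $\mathcal W$, and hence it
vanishes if $w\in L^{p'}$. This leaves class (F) with $p<2$, where
$w^*-w\in L^2_{\mathrm{loc}}$. If $f\in L^2$ has compact support, then the
partial sums of its expansion in $\mathcal W$ are supported in a fixed
compact set. Thus $w^*-w$ annihilates every such $f$, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We choose a word $\mathbf u$ as follows. In class (F), let $\mathbf u$
be any wild word. One exists because there are at most $|\Omega|$ tame
words of each length. In class (D), let $\mathbf u$ consist of $B$ zeros
followed by the first $B$ digits of $l$. For $j<2^n$, cut
$\lfloor n/|\mathbf u|\rfloor$ consecutive blocks of length $|\mathbf u|$
from the beginning of the digits of $j$. Let $N=N(j)$ be the number of
these blocks that equal $\mathbf u$. We claim that
\begin{equation}\label{eq:count}
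 \Theta_p(j)\ge cN(j)-C\qquad(2<p\le\infty).
\end{equation}
In class (F) this follows from Theorem~\ref{thm:size}(i), since
$\nu(j)\ge N(j)$.

In class (D), each of the $N$ blocks gives a value of $r$ to which
Lemma~\ref{lem:detect} applies. Let
$\Phi(x)=\sum_r\cos(2^r\tau x-\arg\zeta)$, summed over these values, and put
$\kappa=|\zeta|/2$. Then $\int\Phi|w_j|^2\ge\kappa N$. The frequencies
$2^r\tau$ have successive ratios at least four, so every nonempty product
of distinct terms of $\Phi$ has mean zero on $[0,1]$. From
$e^{\kappa y}\le\cosh\kappa+y\sinh\kappa$ for $|y|\le1$, we get
\[
 \int_0^1e^{\kappa\Phi}\le(\cosh\kappa)^N\le e^{\kappa^2N/2}.
\]
Since $\Phi$ has period one, Jensen's inequality for the probability
measure $|w_j|^2dx$ gives
\[
 \int|w_j|^2\log\frac{e^{\kappa\Phi}}{(1+|x|)^2|w_j|^2}\,dx
 \le\log\int\frac{e^{\kappa\Phi}}{(1+|x|)^2}\,dx
 \le\frac{\kappa^2N}2+C.
\]
By Lemma~\ref{lem:holder}, it follows that
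\[
 \int|w_j|^2\log|w_j|^2\ge\frac{\kappa^2N}2-C.
\]
Another use of Jensen's inequality shows that the left side is at most
$\Theta_p(j)$ for every $p>2$. This proves \eqref{eq:count}.

If $j$ is uniformly distributed in $[0,2^n)$, then $N(j)$ is binomial with
$\lfloor n/|\mathbf u|\rfloor$ trials and success probability
$2^{-|\mathbf u|}$. By Hoeffding's inequality, it is at least half its mean
outside a set of probability $C2^{-cn}$. Part (i) follows.

(ii) By Lemma~\ref{lem:basis}, it suffices to show that
$S=\sup_j\norm{w_j}_p\norm{w_j}_{p'}$ is infinite. In class (F) this
follows from Theorem~\ref{thm:size}(iii), since $\nu$ is unbounded. In
class (D) we may assume $p>1$ by monotonicity. By
Proposition~\ref{prop:rigid}(a), some $|\tw_h|$ is not a.e.\ constant on
the set where it is nonzero. The equality case of H\"older's inequality
gives $\lambda:=\norm{\tw_h}_p\norm{\tw_h}_{p'}>1$. Lemma~\ref{lem:factor}
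shows that $S\ge\lambda S$. Since $S\ge1$, we conclude that $S=\infty$.
\end{proof}

\section{Further observations}\label{sec:further}

\subsection{The high-pass branch}\label{sec:branch}
Theorem~\ref{thm:size} identifies the finite filters to which the first
two inequalities in \eqref{eq:nielsen} extend.

\begin{proposition}
Let $\phi$ be of class \textup{(F)} and not a Haar function. If no cycle of
$z\mapsto z^2$ on the unit circle consists of zeros of $F_0$, then
$\norm{w_{2^n-1}}_p$ and $\norm{w_{2^n-1}}_p\norm{w_{2^n-1}}_{p'}$ grow at
least exponentially for every $p>2$. Otherwise both are bounded for
$2<p\le p_0$.
\end{proposition}
\begin{proof}
In the first case a block of $P$ ones is wild, so
$\nu(2^n-1)\ge\lfloor n/P\rfloor$. In the second case all blocks of ones are
tame, so $\nu(2^n-1)\le1$.
\end{proof}

The second case occurs at length six. With $y=\cos\xi$, the
Fej\'er--Riesz theorem gives a real polynomial $F_0$ with $F_0(1)=2$ and
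\[
 |F_0(e^{i\xi})|^2=\tfrac29(1+y)(1+2y)^2(8y^2-16y+9)
 =2+\tfrac29(29y-52y^3+32y^5).
\]
It satisfies \eqref{eq:qmf} and has no zero with $|\xi|\le\pi/3$. By
Cohen's criterion \cite[Corollary~6.3.2]{D92}, it defines a scaling
function. It vanishes on the cycle $\{e^{\pm2\pi i/3}\}$. For this filter
and $p$ near $2$, the high-pass branch gives no obstruction, although
$\mathcal W$ is not a Schauder basis.

\subsection{Dependence on the length}
The rates in \cite{N26} are not claimed to be uniform in the length of the
filter. In fact they are not uniform, and the constant $c$ in
Corollary~\ref{cor:daub} must depend on the length.

\begin{proposition}
For the Daubechies filter of length $2M$, let
$\Gamma_M=\limsup_n\max_{j<2^n}\norm{w_j}_\infty^{1/n}$. Then
$\Gamma_M\to1$ as $M\to\infty$. Hence all three limits in
\eqref{eq:nielsen} tend to one.
\end{proposition}
\begin{proof}
Let $A_n=\max_{j<2^n}\sup_\theta\sum_{k=0}^{2^n-1}
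|m_{n,j}(\theta+2\pi k2^{-n})|$. This sequence is submultiplicative. The
numbers $q_{n,j}(k)$ are the Fourier coefficients of $2^nm_{n,j}$, so they
are bounded by $A_n$. Thus \eqref{eq:cascade} gives
$\Gamma_M\le A_n^{1/n}$ for every $n$.

Fix $n$ and let $M\to\infty$. For $0\le\xi\le\pi$ we have \cite{D92}
\[
 |m_0(\xi)|^2=\int_\xi^\pi\sin^{2M-1}t\,dt\Big/\int_0^\pi\sin^{2M-1}t\,dt .
\]
Hence $m_0\to0$ locally uniformly on $\pi/2<|\xi|\le\pi$, and $m_1\to0$
locally uniformly on $|\xi|<\pi/2$. Doubling acts on $|\xi|\in[0,\pi]$ as
the tent map. It follows that $m_{n,j}\to0$ locally uniformly outside two
closed arcs of length $\pi2^{-n}$. A small neighbourhood of either arc
contains at most one of the points $\theta+2\pi k2^{-n}$. So
$\limsup_MA_n\le2$, and $\limsup_M\Gamma_M\le2^{1/n}$ for every $n$.
Finally, the supports of the packets have length at most $2M-1$, so
$\Gamma_M$ bounds the three limits in \eqref{eq:nielsen} from above.
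\end{proof}

\subsection{The Haar and Shannon cases}
If $\phi$ is a Haar function, each packet is a translate of a Walsh
function up to sign, and $\norm{w_j}_p=1$ for all $j$ and $p$. The Walsh
system is a Schauder basis of $L^p[0,1]$ for $1<p<\infty$ \cite{Paley}.

The Shannon function $\phi(x)=\sin(\pi x)/(\pi x)$ is real, continuous and
refinable, has orthonormal translates, and satisfies the bound in (D) with
$\delta=0$. Each $|\widehat w_j|$ is then the indicator function of a set of
measure $2\pi$, so $\norm{w_j}_p\le1$ for all $p\ge2$. The decay exponent in
Theorem~\ref{thm:main}(i) is therefore optimal.

\end{document}
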